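\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CG}{\mathcal{C}_\mathcal{G}(k,j)}

\begin{document}
\title{Effective Resistance for Directed Graphs:\\ A Formula for Arbitrary Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Young, Scardovi and Leonard defined effective resistance for directed graphs and computed it for paths, cycles and trees with unit weights. We give an exact formula for every connected directed graph with arbitrary weights, in terms of the order in which coalescing random walks land on one another. On a weighted tree, the resistance is twice the mean absolute difference of two travel times. The formula also turns the rules for paths, cycles and trees into general inequalities, and it gives optimal upper bounds on resistances in terms of the Laplacian eigenvalues.
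\end{abstract}

\begin{IEEEkeywords}
Graph theory, networked control systems, directed graphs, effective resistance, coalescing random walks
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Young, Scardovi and Leonard \cite{YSL1} extended effective resistance to directed graphs through a Lyapunov equation, so that it continues to measure the robustness of linear consensus to noise \cite{Young10}. In \cite{YSL2} they proved a series rule for directed paths and a parallel rule for directed cycles. Their main result \cite[Theorem 3]{YSL2} concerns two nodes $k$ and $j$ of a directed tree with unit weights, at distances $n$ and $m$ from the node where their branches meet:
\begin{equation}\label{eqn:old}
r_{k,j} = 2(n-m) + 2^{3-n-m}\sum_{i=1}^{\lfloor (m+1)/2\rfloor} i\binom{n+m+2}{n+2i+1}.
\end{equation}
They observed that weighted branches cannot be replaced by equivalent edges, and they left open the computation of resistances for all other types of connection.

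The closest later work that we know of is by Fitch \cite{Fitch}. Following Barnett and Storey \cite{Barnett}, she relates the solution of the Lyapunov equation to a skew-symmetric matrix, which is specified by a second Lyapunov equation. Other expressions use the spectral decomposition of the Laplacian \cite{Oral} or a series over pairs of walks \cite{Hansen}, and asymptotics are known for directed lattices \cite{Lin}. For discrete-time consensus, Jadbabaie and Olshevsky \cite{JO} express the steady-state disagreement through hitting times when the dynamics are reversible, and Yonaiyama and Sato \cite{Yonaiyama} bound performance on strongly connected graphs by passing to a reversible chain. The directed resistances of \cite{Sugiyama,Zhu} are different quantities from the one studied here.

In this paper we remove both hypotheses of \eqref{eqn:old}, the tree structure and the unit weights. Section \ref{sec:back} contains the definitions. In Section \ref{sec:general} we identify the skew-symmetric matrix above with a matrix of probabilities and obtain our main result, Theorem \ref{theo:main}, which gives the resistance in any connected graph. In Section \ref{sec:direct} we show that the series and parallel rules bound resistances in every graph, with equality only for paths and cycles, and we compute the resistance of any number of parallel paths. In Section \ref{sec:indirect} we evaluate the formula on weighted trees and extend the result to an inequality for all graphs. In Section \ref{sec:global} we derive optimal eigenvalue bounds and determine the graphs on which resistance is a metric for all weights.

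\section{Background and notation}\label{sec:back}
We follow the terminology of \cite{YSL1,YSL2}. A \emph{graph} $\G$ has nodes $1,\ldots,N$, with $N\geq2$, and no self-loops. The weight $a_{k,j}$ is positive if $(k,j)$ is an edge, in which case $j$ is a \emph{neighbor} of $k$, and is zero otherwise. The out-degree of $k$ is $d_k=\sum_j a_{k,j}$, and the Laplacian is $L=\operatorname{diag}(d_k)-[a_{k,j}]$. We write $\ve_k$ for the standard basis vectors, $\one$ for the vector of ones, $\Pi=I-\frac1N\one\one^T$ and $x^+=\max(x,0)$.

A graph is \emph{connected} if some node is reachable from all others. A \emph{directed tree} is a connected graph in which one node, the root, has no neighbor and all others have exactly one. In a connected graph, the \emph{connection subgraph} $\CG$ is induced by the nodes reachable from $k$ or from $j$. Resistances in disconnected graphs are evaluated in \cite{YSL1} inside a connected subgraph, so we assume throughout that $\G$ is connected.

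Let the rows of $Q\in\mathbb{R}^{(N-1)\times N}$ be an orthonormal basis of $\one^\perp$, so that $Q^TQ=\Pi$. The eigenvalues of $\overline L=QLQ^T$ are the nonzero eigenvalues $\lambda_2,\ldots,\lambda_N$ of $L$, and they have positive real parts. Hence there is a unique solution $\Sigma$ of
\begin{equation}\label{eqn:lyap}
\overline L\Sigma+\Sigma\overline L^T=I.
\end{equation}
The \emph{effective resistance} \cite{YSL1} is
\begin{equation}\label{eqn:def}
r_{k,j}=(\ve_k-\ve_j)^TX(\ve_k-\ve_j),\qquad X=2Q^T\Sigma Q.
\end{equation}
Since $\Sigma=\int_0^\infty e^{-\overline Lt}e^{-\overline L^Tt}\,dt$ and $Q^T\overline L^T=L^TQ^T$, we have
\begin{equation}\label{eqn:int}
\vc^TX\vc=2\int_0^\infty\big\|e^{-L^Tt}\vc\big\|^2\,dt\qquad\text{for }\vc\perp\one.
\end{equation}
The kernel of $L$ is spanned by $\one$, and the kernel of $L^T$ by a probability vector $\vpi$.

A \emph{potential} for the pair $(k,j)$ is a vector $\vy$ with $L^T\vy=\ve_k-\ve_j$. This says that the quantities $y_ua_{u,v}$ form a unit flow from $k$ to $j$. Potentials exist and are unique up to adding multiples of $\vpi$.

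The \emph{random walk} on $\G$ jumps from $u$ to $v$ at rate $a_{u,v}$. Started at $k$, it has distribution $e^{-L^Tt}\ve_k$ at time $t$. Let $h_{k,z}\in[0,\infty]$ be the expected time it takes to reach $z$. When $h_{k,z}<\infty$, let $g^{k,z}_v$ be the expected time that it spends at $v$ before reaching $z$. Then
\begin{equation}\label{eqn:green}
\one^T\vg^{k,z}=h_{k,z},\qquad L^T\vg^{k,z}=\ve_k-\ve_z,
\end{equation}
because entry $v$ of $L^T\vg^{k,z}$ is the expected number of departures from $v$ minus the expected number of arrivals. In particular, $\vg^{k,z}-\vg^{j,z}$ is a potential for $(k,j)$ whenever $z$ is globally reachable.

\section{Effective resistances from arbitrary connections}\label{sec:general}
In this section we prove the general formula. We first describe the random ordering that appears in it and establish two lemmas.

Place a card labelled $v$ on each node $v$, and give each edge $(u,v)$ an independent Poisson clock of rate $a_{u,v}$. When this clock rings, the whole pile at $u$, if there is one, is moved to $v$ and put \emph{on top of} any cards already there. We call this the \emph{stacking process}. It is the usual construction of coalescing random walks \cite{AldousFill}, with a record of which walk landed on which.

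Each card performs the random walk, and two cards move independently until they meet. Cards in one pile stay consecutive and in the same order forever. Because some node is globally reachable, all cards almost surely end in a single pile. Write $k\succ v$ if card $k$ is above card $v$ in this pile, and $k\succeq v$ if $k\succ v$ or $k=v$. Define $W=[w_{k,v}]$ by
\[
w_{k,v}=\Prob(k\succeq v).
\]
Thus $w_{k,k}=1$. For $k\neq v$, $w_{k,v}$ is the probability that independent walks from $k$ and $v$ first meet through a jump of the walk from $k$.

\begin{lemma}\label{lem:W}
We have $W+W^T=I+\one\one^T$, and the matrix $LW$ is symmetric.
\end{lemma}

\begin{IEEEproof}
The first claim holds because $\succeq$ is a total order. For $k\neq v$, conditioning on the first move of card $k$ or card $v$ gives
\begin{equation}\label{eqn:rec}
(d_k+d_v)w_{k,v}=a_{k,v}+\sum_{\ell\neq v}a_{k,\ell}w_{\ell,v}+\sum_{\ell\neq k}a_{v,\ell}w_{k,\ell}.
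\end{equation}
As $w_{k,k}=w_{v,v}=1$, this says that entry $(k,v)$ of $LW+WL^T$ is $-a_{v,k}$. Entry $(k,k)$ is $2d_k-\sum_\ell a_{k,\ell}(w_{\ell,k}+w_{k,\ell})=d_k$. Therefore $LW+WL^T=L^T$. Using $L\one=\mathbf 0$, we obtain
\[
LW=(I-W)L^T=(W^T-\one\one^T)L^T=(LW)^T.
\]
\end{IEEEproof}

\begin{lemma}\label{lem:X}
The matrix $X$ satisfies $XL^T=2\Pi W$.
\end{lemma}

\begin{IEEEproof}
Let $\overline W=QWQ^T$. By Lemma \ref{lem:W} and $L\Pi=L$, we have $\overline W+\overline W^T=I$ and $\overline L\,\overline W=QLWQ^T=\overline W^T\overline L^T$. So the matrix $\Sigma'=\overline L^{-1}\overline W^T$ satisfies $\overline L\Sigma'=\overline W^T$ and $\Sigma'\overline L^T=\overline W$. Adding these equations shows that $\Sigma'$ solves \eqref{eqn:lyap}, and hence $\Sigma\overline L^T=\overline W$. Multiplying by $2Q^T$ on the left and by $Q$ on the right gives $XL^T\Pi=2\Pi W\Pi$. Thus $XL^T$ and $2\Pi W$ agree on $\one^\perp$.

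It remains to compare them on $\vpi$, which is not in $\one^\perp$. We have $XL^T\vpi=\mathbf 0$. Also $LW\vpi=W^TL^T\vpi=\mathbf 0$, so $W\vpi$ is a multiple of $\one$ and $\Pi W\vpi=\mathbf 0$.
\end{IEEEproof}

The algebra in this proof is the reduction used in \cite{Barnett,Fitch}, whose skew-symmetric matrix equals $\overline W^T-\frac12I$. The new ingredient is that this matrix comes from a random total order.

\begin{theorem}\label{theo:main}
Let $\G$ be any connected graph with any positive edge weights, and let $\vy$ be any potential for $(k,j)$. Then
\begin{equation}\label{eqn:main}
r_{k,j}=2\sum_v y_v\,(w_{k,v}-w_{j,v})
=2\,\E\Bigg[\sum_{v:\,k\succeq v\succ j}y_v-\sum_{v:\,j\succeq v\succ k}y_v\Bigg].
\end{equation}
\end{theorem}

\begin{IEEEproof}
By \eqref{eqn:def} and Lemma \ref{lem:X}, $r_{k,j}=(\ve_k-\ve_j)^TXL^T\vy=2(\ve_k-\ve_j)^TW\vy$, which is the first expression. The second follows from $w_{k,v}-w_{j,v}=\E\chi_v$, where
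\begin{equation}\label{eqn:chi}
\chi_v=\begin{cases}1&\text{if }k\succeq v\succ j,\\-1&\text{if }j\succeq v\succ k,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{IEEEproof}

In words, the resistance is twice the expected signed sum of the potential over the part of the pile between the two cards. In an undirected graph, each of two cards jumps onto the other at the same rate. Then $w_{k,v}=\frac12$ for $k\neq v$, and \eqref{eqn:main} is Ohm's law, $r_{k,j}=y_k-y_j$.

In an acyclic graph, every term on the right of \eqref{eqn:rec} involves a pair that is further downstream, so $W$ is found by direct substitution. In a graph with cycles, \eqref{eqn:rec} is a linear system of the same size as \eqref{eqn:lyap}, and we do not claim a faster algorithm. There, the value of Theorem \ref{theo:main} lies in the constraints that a total order places on $W$, which we use below.

\section{Effective resistances from direct connections}\label{sec:direct}
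Theorems 1 and 2 of \cite{YSL2} assign resistance $2/a$ to an edge of weight $a$. They state that these resistances add in series when $\CG$ is a directed path, and that the two arcs combine in parallel when $\CG$ is a directed cycle. In both cases the resistance of the path from $k$ to $j$ equals $2h_{k,j}$. With this reading, the two rules are the extreme cases of one inequality.

\begin{theorem}\label{theo:hit}
For distinct nodes $k$ and $j$ of any connected graph,
\begin{equation}\label{eqn:hit}
\frac1{r_{k,j}}\geq\frac1{2h_{k,j}}+\frac1{2h_{j,k}},
\end{equation}
where $1/\infty=0$. Equality holds if and only if $\CG$ is a directed path or a directed cycle.
\end{theorem}

\begin{IEEEproof}
If both hitting times are infinite, the inequality is strict. Otherwise, assume by symmetry that $h_{k,j}<\infty$. By \eqref{eqn:green}, $\vg^{k,j}$ is a potential and the numbers $\mu_u=g^{k,j}_u/h_{k,j}$ form a probability distribution. Theorem \ref{theo:main} gives
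\begin{equation}\label{eqn:hit1}
\frac{r_{k,j}}{2h_{k,j}}=\sum_u\mu_u\,\E\chi_u\leq1,
\end{equation}
which proves \eqref{eqn:hit} if $h_{j,k}=\infty$.

If $h_{j,k}<\infty$, then $-\vg^{j,k}$ is also a potential. Let $\nu_v=g^{j,k}_v/h_{j,k}$. For any one ordering, the values in \eqref{eqn:chi} all lie in $\{0,1\}$ or all lie in $\{-1,0\}$, so $\chi_u-\chi_v\leq1$. Hence
\begin{equation}\label{eqn:hit2}
\frac{r_{k,j}}{2h_{k,j}}+\frac{r_{k,j}}{2h_{j,k}}=\sum_{u,v}\mu_u\nu_v\,\E[\chi_u-\chi_v]\leq1.
\end{equation}
Paths and cycles give equality by the results of \cite{YSL2} quoted above. The converse is proved in Appendix \ref{app:equality}.
\end{IEEEproof}

We next consider several paths that run in the same direction, one of the cases left open in \cite{YSL2}. The following lemma evaluates the contribution of a path to \eqref{eqn:main}.

\begin{lemma}\label{lem:exp}
Let $\xi_1,\ldots,\xi_n$ be independent exponential random variables with rates $a_1,\ldots,a_n$, let $S_i=\xi_1+\cdots+\xi_i$, and let $Y\geq0$ be independent of them. Then
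\[
\sum_{i=1}^n\frac{\Prob(S_i>Y)}{a_i}=\E(S_n-Y)^+.
\]
\end{lemma}

\begin{IEEEproof}
For real $x$ we have $\E(\xi_i+x)^+-x^+=\Prob(\xi_i+x>0)/a_i$, since both sides equal $1/a_i$ for $x\geq0$ and $e^{a_ix}/a_i$ for $x<0$. Put $x=S_{i-1}-Y$, where $S_0=0$, take expectations and sum over $i$. The sum telescopes, and $(S_0-Y)^+=0$.
\end{IEEEproof}

\begin{proposition}\label{prop:parallel}
Suppose $\CG$ consists of $m$ directed paths from $k$ to $j$ that share only their end nodes. Let $q_id_k$ be the weight of the first edge of path $i$. Take independent exponential variables $\xi_v$ of rate $d_v$ for the nodes $v\neq j$ of $\CG$, and let $\tau_i$ be their sum over the interior nodes of path $i$. Then
\[
r_{k,j}=\frac2{d_k}+2\sum_iq_i\,\E\tau_i-2\sum_{i\neq\ell}q_iq_\ell\,\E(\tau_i-\tau_\ell-\xi_k)^+,
\]
where the last sum is over ordered pairs.
\end{proposition}

\begin{IEEEproof}
The nonzero entries of $\vy=\vg^{k,j}$ are $y_k=1/d_k$ and $y_v=q_i/d_v$ for $v$ interior to path $i$. Card $j$ never moves, so $w_{j,v}=0$ for $v\neq j$. Therefore \eqref{eqn:main} becomes
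\[
r_{k,j}=2\sum_vy_v-2\sum_{v\neq k}y_vw_{v,k}.
\]
The first sum gives the first two terms of the claim. A card $v$ interior to path $i$ finishes above card $k$ exactly when card $k$ takes a path $\ell\neq i$ and reaches $j$ first. Thus $w_{v,k}=\sum_{\ell\neq i}q_\ell\Prob(S_v>\xi_k+\tau_\ell)$, where $S_v$ is the travel time from $v$ to $j$. Lemma \ref{lem:exp}, applied along path $i$ with $Y=\xi_k+\tau_\ell$, gives the last term.
\end{IEEEproof}

For example, suppose each path has $n\geq2$ edges of unit weight. Then $\E(\tau_i-\tau_\ell)^+\leq\frac12\sqrt{2(n-1)}$, and so $r_{k,j}\geq2(n-1)-\sqrt{2(n-1)}$ for every $m$. Long paths in the same direction therefore have nearly the resistance $2n$ of a single path, whereas the undirected parallel rule would predict $2n/m$.

\section{Effective resistances from indirect connections}\label{sec:indirect}
We now return to the setting of \eqref{eqn:old} and allow arbitrary weights.

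\begin{theorem}\label{theo:tree}
Suppose $\CG$ is a directed tree, and let $z$ be the first common node of the paths from $k$ and from $j$ to its root. Let $a_1,\ldots,a_n$ be the edge weights from $k$ to $z$, and $b_1,\ldots,b_m$ those from $j$ to $z$. Then
\begin{equation}\label{eqn:tree}
r_{k,j}=2\,\E\Bigg|\sum_{i=1}^n\frac{\varepsilon_i}{a_i}-\sum_{\ell=1}^m\frac{\varepsilon'_\ell}{b_\ell}\Bigg|,
\end{equation}
where the $\varepsilon_i$ and $\varepsilon'_\ell$ are independent exponential variables with mean $1$.
\end{theorem}

\begin{IEEEproof}
Let $B_k$ and $B_j$ be the node sets of the two branches, with $z$ excluded. If $v'$ is the only neighbor of $v$, then $L^T\ve_v/d_v=\ve_v-\ve_{v'}$. So a potential is given by $y_v=1/d_v$ on $B_k$, $y_v=-1/d_v$ on $B_j$, and $y_v=0$ elsewhere.

Cards cannot overtake each other in a tree, so a card that is strictly upstream of another finishes above it. Let $S_v$ be the time at which card $v$ reaches $z$. For $v\in B_k$ we have $w_{k,v}=1$. Moreover, $S_v$ and $S_j$ are independent, and whichever of the cards $v$ and $j$ reaches $z$ later finishes above the other. Hence $w_{k,v}-w_{j,v}=\Prob(S_v>S_j)$.

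By Lemma \ref{lem:exp}, the nodes of $B_k$ contribute $2\E(S_k-S_j)^+$ to \eqref{eqn:main}. By symmetry, those of $B_j$ contribute $2\E(S_j-S_k)^+$. The total is $2\E|S_k-S_j|$, which is \eqref{eqn:tree}.
\end{IEEEproof}

Equation \eqref{eqn:tree} can be written without random variables. Suppose that the $a_i$ are distinct and that the $b_\ell$ are distinct; other weights follow by continuity. Then $\Prob(S_k>t)=\sum_ie^{-a_it}\prod_{p\neq i}a_p/(a_p-a_i)$, and $|S_k-S_j|=S_k+S_j-2\min(S_k,S_j)$ gives
\[
r_{k,j}=\sum_i\frac2{a_i}+\sum_\ell\frac2{b_\ell}-\sum_{i,\ell}\frac4{a_i+b_\ell}\prod_{p\neq i}\frac{a_p}{a_p-a_i}\prod_{q\neq\ell}\frac{b_q}{b_q-b_\ell}.
\]
For two single edges this is $2/a+2/b-4/(a+b)$. (The three-node example in the arXiv version of \cite{YSL2} has $2$ in place of $4$. This is a misprint, as the case $a=b=1$ of \eqref{eqn:old} shows.)

For unit weights, write $r(n,m)$ for \eqref{eqn:tree}. The memoryless property gives $r(n,m)=\frac12r(n-1,m)+\frac12r(n,m-1)$ for $n,m\geq1$, with $r(n,0)=2n$ and $r(0,m)=2m$. By Pascal's rule, the solution is
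\[
r(n,m)=2^{2-n-m}\sum_{i=0}^{n+m}\binom{n+m}{i}|i-n|.
\]
This is a form of \eqref{eqn:old} whose symmetry in $n$ and $m$ follows from replacing $i$ by $n+m-i$.

Theorem \ref{theo:tree} also determines when one branch can replace another. If the branch of $j$ is a single edge of weight $s$, then
\[
r_{k,j}=\sum_i\frac2{a_i}-\frac2s+\frac4s\prod_i\frac{a_i}{a_i+s}.
\]
The nonzero poles of this function of $s$ determine the $a_i$, with multiplicity. So two branches give the same resistance against every opposite branch if and only if their weights agree up to order.

The difference of travel times continues to control resistance when the graph is not a tree.

\begin{theorem}\label{theo:treebound}
Let $z$ be a globally reachable node of $\G$, and let $T_v$ be the first time at which card $v$ is at $z$ in the stacking process.
\begin{enumerate}[(i)]
\item If $d_z=0$, then $r_{k,j}\leq2\E|T_k-T_j|$ for all $k$ and $j$. Equality holds for all pairs if and only if $\G$ is a directed tree.
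\item In general, $r_{k,j}\leq8\E|T_k-T_j|$, and the constant cannot be replaced by $2$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
We prove (i) here and (ii) in Appendix \ref{app:general}. Let $\Psi$ have entries $\psi_{k,j}=\E|T_k-T_j|$. Put $s_z=1$, and $s_v=\sum_\ell a_{v,\ell}\psi_{v,\ell}$ for $v\neq z$. We claim that
\begin{equation}\label{eqn:psi}
L\Psi+\Psi L^T=\ve_z\one^T+\one\ve_z^T-2\operatorname{diag}(s_v).
\end{equation}
If $k$, $j$ and $z$ are distinct, the wait for the first move of card $k$ or card $j$ cancels in $T_k-T_j$. Conditioning on that move shows that entry $(k,j)$ on the left is zero. For $v\neq z$ we have $\psi_{v,z}=h_{v,z}$, so entries $(v,z)$ and $(z,v)$ are the hitting time equation
\begin{equation}\label{eqn:hiteq}
\sum_\ell a_{v,\ell}(h_{v,z}-h_{\ell,z})=1.
\end{equation}
The diagonal entries agree by the definition of $s_v$, which proves \eqref{eqn:psi}.

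Let $\vu(t)=e^{-L^Tt}(\ve_k-\ve_j)$, which is orthogonal to $\one$ and decays exponentially. By \eqref{eqn:psi}, $\frac{d}{dt}\vu^T\Psi\vu=2\sum_vs_vu_v^2$. Since $\vu(0)^T\Psi\vu(0)=-2\psi_{k,j}$, integrating and using \eqref{eqn:int} gives
\begin{equation}\label{eqn:deficit}
2\psi_{k,j}-r_{k,j}=2\sum_v(s_v-1)\int_0^\infty u_v(t)^2\,dt.
\end{equation}
For $v\neq z$, subtracting \eqref{eqn:hiteq} from the definition of $s_v$ gives
\[
s_v-1=2\sum_\ell a_{v,\ell}\,\E(T_\ell-T_v)^+\geq0.
\]
This proves the inequality.

In a tree, no card overtakes another, so every $s_v$ equals $1$. If $\G$ is not a tree, some node $v$ has at least two neighbors. A shortest path from $v$ to $z$ contains only one of them, so some neighbor $\ell$ is off this path. With positive probability, card $v$ completes the path before card $\ell$ moves. Then $s_v>1$, and \eqref{eqn:deficit} is positive for $k=v$ and any $j\neq v$.
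\end{IEEEproof}

\section{Spectral and metric properties of effective resistances}\label{sec:global}
The eigenvalues of a general stable matrix give no upper bound on the solution of its Lyapunov equation. In this section we show that the eigenvalues of a Laplacian do. We need one further consequence of the total order.

\begin{lemma}\label{lem:l1}
If $\vy\perp\one$ and $\vc=L^T\vy$, then $\vc^TX\vc\leq\frac12\|\vc\|_1\|\vy\|_1$.
\end{lemma}

\begin{IEEEproof}
Entry $v$ of $W^T\vc$ is $\E\sum_{k\succeq v}c_k$. For two nodes, these random sums run over nested sets. Since $\vc\perp\one$, a sum of $c_k$ over any set is at most $\frac12\|\vc\|_1$ in absolute value. Hence the entries of $W^T\vc$ lie in an interval of length $\frac12\|\vc\|_1$. As $\vy\perp\one$, we may subtract the midpoint of this interval, which gives $\vy^TW^T\vc\leq\frac14\|\vc\|_1\|\vy\|_1$. Finally, $\vc^TX\vc=2\vc^TW\vy$ by Lemma \ref{lem:X}.
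\end{IEEEproof}

Let $K_f=\sum_{k<j}r_{k,j}$ be the Kirchhoff index, and let $\kappa=\sum_{i=2}^N1/\lambda_i$ be Kemeny's constant.

\begin{theorem}\label{theo:spec}
For every connected graph and all $k\neq j$,
\[
\frac2{d_k+d_j}\leq r_{k,j}\leq2\kappa,\qquad K_f\leq2\left\lfloor\frac{N^2}4\right\rfloor\kappa.
\]
For each $N$, all three constants are optimal.
\end{theorem}

\begin{IEEEproof}
For the lower bound, take $\vy=\ve_k-\ve_j$ and $\vc=L^T\vy$. Lemmas \ref{lem:W} and \ref{lem:X} give $\vy^TX\vc=2\vy^TW\vy=2$, and Lemma \ref{lem:l1} gives $\vc^TX\vc\leq\|\vc\|_1\leq2(d_k+d_j)$. As $X$ is positive semidefinite, the Cauchy--Schwarz inequality yields $4\leq2(d_k+d_j)r_{k,j}$.

Both $r_{k,j}$ and $\kappa=\operatorname{tr}\overline L^{-1}$ are continuous on connected graphs. By adding a small weight between every ordered pair of distinct nodes, we may therefore assume for the upper bounds that all hitting times are finite.

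We recall some classical identities \cite[Chapter 2]{AldousFill}. The matrix $F=(L+\one\vpi^T)^{-1}-\one\vpi^T$ satisfies $F\one=\mathbf 0$, $FL=I-\one\vpi^T$ and $\operatorname{tr}F=\kappa$. Thus $F^T(\ve_k-\ve_j)$ is the potential for $(k,j)$ whose entries sum to zero. By \eqref{eqn:green}, $\vg^{k,v}=F^T(\ve_k-\ve_v)+h_{k,v}\vpi$. Reading off entry $v$, and then summing over $v$, we find
\[
f_{v,v}-f_{k,v}=\pi_vh_{k,v},\qquad\sum_v\pi_vh_{k,v}=\kappa.
\]
Lemma \ref{lem:l1} with $\vy=F^T(\ve_k-\ve_j)$ now gives
\begin{equation}\label{eqn:l1}
r_{k,j}\leq\sum_v|f_{k,v}-f_{j,v}|=\sum_v\pi_v|h_{k,v}-h_{j,v}|\leq2\kappa.
\end{equation}
The bound of $2\kappa$ on the first sum is due to Seneta \cite{Seneta}.

A threshold separates at most $\lfloor N^2/4\rfloor$ pairs among $N$ numbers. Integrating over thresholds gives $\sum_{k<j}|h_{k,v}-h_{j,v}|\leq\lfloor N^2/4\rfloor\max_kh_{k,v}$. Furthermore,
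\[
h_{k,v}\leq\sum_u\pi_u(h_{k,u}+h_{u,v})=\kappa+\sum_u\pi_uh_{u,v},
\]
so $\sum_v\pi_v\max_kh_{k,v}\leq2\kappa$. Summing the first inequality of \eqref{eqn:l1} over pairs proves the bound on $K_f$.

For optimality, consider a directed path with weights $a_1,\ldots,a_{N-1}$. It has $\kappa=\sum_i1/a_i$ and $K_f=2\sum_ii(N-i)/a_i$. The edge into the root attains the lower bound, and the two end nodes have resistance $2\kappa$. As $a_{\lfloor N/2\rfloor}\to0$, the ratio $K_f/\kappa$ tends to $2\lfloor N^2/4\rfloor$.
\end{IEEEproof}

The squared $\mathcal H_2$ norm of noisy consensus is $K_f/(2N)$ \cite{YSL1}. For normal Laplacians it equals $\frac12\sum_i1/\operatorname{Re}\lambda_i$ \cite{Young10}. Since $\kappa\leq\sum_i1/\operatorname{Re}\lambda_i$, Theorem \ref{theo:spec} shows that non-normality can increase this value by a factor of at most $N/2$.

Directed resistance need not satisfy the triangle inequality \cite{YSL1}. Our last result identifies the graphs on which it always does.

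\begin{proposition}\label{prop:metric}
Fix the edge set of a connected graph. Effective resistance is a metric for every choice of positive weights if and only if each node has at most one neighbor.
\end{proposition}

\begin{IEEEproof}
For $v\neq k$, Lemma \ref{lem:X} gives $(\ve_v-\ve_k)^TXL^T\ve_v=2w_{v,k}$. Substituting $L^T\ve_v=\sum_\ell a_{v,\ell}(\ve_v-\ve_\ell)$ and using \eqref{eqn:def}, we obtain
\begin{equation}\label{eqn:tri}
\sum_\ell a_{v,\ell}(r_{v,\ell}+r_{v,k}-r_{\ell,k})=4w_{v,k}.
\end{equation}
If resistance is a metric, every term is non-negative, and the term $\ell=k$ shows that $r_{v,k}\leq2/a_{v,k}$ on each edge. Suppose $v$ has two neighbors $k$ and $j$. Give these two edges weight $M$ and all others weight $1$. The triangle inequality would give $r_{k,j}\leq4/M$, which contradicts $r_{k,j}\geq2/(d_k+d_j)$ for large $M$.

Conversely, suppose each node has at most one neighbor, and let $\beta_v=2-\sum_\ell a_{v,\ell}r_{v,\ell}$. (In undirected graphs, $\beta_v/2$ is the resistance curvature of \cite{Devriendt}.) If $\ell$ is the neighbor of $v$, then $h_{v,\ell}=1/a_{v,\ell}$, so Theorem \ref{theo:hit} gives $\beta_v\geq0$. Let $R=[r_{k,j}]$. Adding \eqref{eqn:tri} to the same equation with $v$ and $k$ exchanged gives
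\[
(LR+RL^T)_{v,k}=\beta_v+\beta_k\qquad(v\neq k).
\]
Let $Z_k(t)$ be the position of card $k$, and let $\tau$ be the meeting time of cards $k$ and $j$, which has finite mean. Put $\phi(v)=\beta_v\ve_v$. Since $R$ has zero diagonal, Dynkin's formula for the pair of cards gives
\[
r_{k,j}=\E\int_0^\tau\big(\beta_{Z_k(t)}+\beta_{Z_j(t)}\big)\,dt=\E\int_0^\infty\big\|\phi(Z_k(t))-\phi(Z_j(t))\big\|_1\,dt.
\]
The last expression satisfies the triangle inequality. Symmetry and positivity follow from \eqref{eqn:int}.
\end{IEEEproof}

\section{Conclusions}\label{sec:conc}
Theorem \ref{theo:main} expresses the effective resistance of any connection in a directed graph through a potential and a random ordering of the nodes. Ohm's law is the case in which either of two cards is equally likely to finish on top, and the tree formula of \cite{YSL2} is a case in which no card can overtake another. The ordering also shows that paths, cycles and trees are the extremal graphs for the hitting time bounds of Theorems \ref{theo:hit} and \ref{theo:treebound}(i), and it yields the optimal eigenvalue bounds of Theorem \ref{theo:spec}. We have not determined the best constant in Theorem \ref{theo:treebound}(ii).

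\appendices

\section{The case of equality in Theorem \ref{theo:hit}}\label{app:equality}
\begin{IEEEproof}
Suppose that equality holds in \eqref{eqn:hit}, and assume by symmetry that $h_{k,j}<\infty$. Let $U$ be the support of $\vg^{k,j}$, that is, the set of nodes reachable from $k$ without visiting $j$. Equality in \eqref{eqn:hit1} if $h_{j,k}=\infty$, or in \eqref{eqn:hit2} otherwise, implies that almost surely
\begin{equation}\label{eqn:between}
k\succ j\quad\Longrightarrow\quad k\succeq u\succ j\ \text{ for all }u\in U.
\end{equation}
We will repeatedly use the fact that any finite sequence of edges has positive probability of being the first to ring.

Take a shortest path $k=u_0,\ldots,u_m=j$. Ringing its edges in order makes these cards consecutive, with $k$ on top and $j$ at the bottom. By \eqref{eqn:between}, $U=\{u_0,\ldots,u_{m-1}\}$. Every edge that starts in $U$ ends in $U\cup\{j\}$. As the path is shortest, any such edge not on the path is of the form $(u_i,u_\ell)$ with $\ell<i<m$. If there is one, move card $k$ along the path to $u_\ell$, ring $(u_i,u_\ell)$, and move the resulting pile along the path to $j$. This gives $u_i\succ k\succ j$, contradicting \eqref{eqn:between}. Hence every node of $U$ has exactly one neighbor.

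If $h_{j,k}<\infty$, the same argument applies with $k$ and $j$ exchanged. Then $\CG$ is strongly connected and each of its nodes has one neighbor, so it is a directed cycle.

If $h_{j,k}=\infty$, equality in \eqref{eqn:hit1} gives $\E\chi_k=1$, so $k\succ j$ almost surely. Extend the path to a longest sequence of distinct nodes $u_0,\ldots,u_n$, with $n\geq m$, in which $u_{i+1}$ is the only neighbor of $u_i$ for all $i<n$. We show that $u_n$ has no neighbor, which means that $\CG$ is a directed path.

Suppose first that $u_n$ has a neighbor $u_\ell$ with $\ell<n$. Move card $j$ to $u_n$, move card $k$ to $u_\ell$, and ring $(u_n,u_\ell)$. This gives $j\succ k$, a contradiction. Otherwise, if $u_n$ has any neighbor, then by maximality it has two neighbors $v$ and $v'$ off the path. Label them so that $w_{v,v'}\geq\frac12$. Move card $j$ to $v$ and then card $k$ to $v'$. The two cards have not met, and now $j\succ k$ has conditional probability at least $\frac12$. This is again a contradiction.
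\end{IEEEproof}

\section{Proof of Theorem \ref{theo:treebound}(ii)}\label{app:general}
\begin{IEEEproof}
Let $\vp(t)=e^{-L^Tt}\ve_z$ for $t\geq0$ and $\vp(t)=\mathbf 0$ for $t<0$. We first show that
\begin{equation}\label{eqn:shift}
D(s):=\int_{-\infty}^\infty\|\vp(t+s)-\vp(t)\|^2\,dt\leq s\qquad(s\geq0).
\end{equation}
Put $\vy(s)=\int_0^s\vp(t)\,dt$, so that $L^T\vy(s)=\vp(0)-\vp(s)$. By \eqref{eqn:int} and Lemma \ref{lem:X},
\[
D(s)=\int_0^s\|\vp(t)\|^2\,dt+\vy(s)^TLW\vy(s).
\]
By Lemma \ref{lem:W}, $LW$ is symmetric and $2\vp(s)^TW\vp(s)=\|\vp(s)\|^2+1$. Therefore
\[
D'(s)=\|\vp(s)\|^2+2\big(\vp(0)-\vp(s)\big)^TW\vp(s)=2\vp(0)^TW\vp(s)-1\leq1,
\]
because the entries of $W$ are at most $1$. As $D(0)=0$, this proves \eqref{eqn:shift}.

Let entry $v$ of $\vq_k(t)$ be the probability that card $k$ is at $v$ at time $t$ and that $T_k>t$. The strong Markov property gives
\begin{equation}\label{eqn:split}
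e^{-L^Tt}(\ve_k-\ve_j)=\big[\vq_k(t)-\vq_j(t)\big]+\E\big[\vp(t-T_k)-\vp(t-T_j)\big].
\end{equation}
Deleting the edges that leave $z$ changes neither $\vq_k$, $\vq_j$ nor the joint law of $(T_k,T_j)$. In the resulting graph, $\vq_k(t)$ is the distribution of card $k$ with entry $z$ set to zero. Part (i) and \eqref{eqn:int}, applied to that graph, give
\[
\int_0^\infty\|\vq_k(t)-\vq_j(t)\|^2\,dt\leq\E|T_k-T_j|.
\]
By Jensen's inequality and \eqref{eqn:shift}, the integrated squared norm of the second term of \eqref{eqn:split} is at most $\E D(|T_k-T_j|)\leq\E|T_k-T_j|$. The triangle inequality in $L^2$ and \eqref{eqn:int} now give $r_{k,j}\leq8\E|T_k-T_j|$.

Finally, consider three nodes with $a_{k,z}=a_{z,k}=2$, $a_{j,z}=1$ and no other edges. Equation \eqref{eqn:rec} gives $w_{k,z}=\frac12$, $3w_{z,j}=2w_{k,j}$ and $3w_{k,j}=2w_{z,j}+w_{k,z}$, so $w_{k,j}=\frac3{10}$. With the potential $\frac12\ve_k-\ve_j$, Theorem \ref{theo:main} gives $r_{k,j}=2-w_{k,j}=\frac{17}{10}$. This exceeds $2\E|T_k-T_j|=\frac53$.
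\end{IEEEproof}

\end{document}
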